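\documentclass[journal,12pt,onecolumn,draftclsnofoot]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\title{\Large How Much Coherence Time Does Blind Interference Alignment Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With no channel knowledge at the transmitter, blind interference alignment (BIA) delivers the optimal $MK/(M+K-1)$ degrees of freedom (DoF) from $M$ antennas to $K$ receivers with reconfigurable antennas. The known scheme needs a coherence time $T$ that is exponential in $K$. We determine how much of this is necessary. For $M=K$ and $K\le T\le K^{cK}$, the fraction of the optimal DoF lost to finite coherence time lies between $\Omega(\log K/\log T)$ and $O(\log^2K/\log T)$. Thus a quasi-polynomial coherence time makes the loss vanish, no polynomial one does, and zero loss requires $T=2^{\Theta(K\log K)}$. For $M=K^\alpha$ with $\alpha>1$ our bounds match: the shortest coherence time with relative loss $\epsilon\in[K^{2/3}/M,1/2]$ satisfies $\log T=\Theta(\log^2K/\log(1+M\epsilon/K))$. The achievable scheme lets the users' switching patterns share the coordinates of a Boolean cube. The converses are information theoretic, and allow nonlinear codes over any number of coherence blocks. The scheme also applies to $X$ networks and to wireless MapReduce.
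\end{abstract}

\section{Introduction}
Interference alignment offers large degrees of freedom (DoF) gains under perfect channel state information at the transmitters (CSIT) \cite{CJ}, and these gains can vanish when the CSIT has finite precision \cite{DJ}. Blind interference alignment (BIA) \cite{Jafar} relies on channel coherence patterns instead. Gou, Wang and Jafar \cite{GWJ} showed that receivers can create the required patterns by switching among the modes of a reconfigurable antenna. In the $K$ user broadcast channel with $M$ transmit antennas and no CSIT, their scheme achieves the optimal sum-DoF
\begin{align}
d^*=\frac{MK}{M+K-1}.
\end{align}
Lu and Jafar \cite{LJ} extended BIA to groupcast messages and to wireless MapReduce.

The price is coherence time. The scheme of \cite{GWJ} needs the channel of every mode to stay fixed over a supersymbol of $(M-1)^{K-1}(M+K-1)$ slots. If users and antennas are dropped until the supersymbol fits into $T$ slots, only $O(\log T/\log\log T)$ DoF remain. For MapReduce with computation load $r$, the supersymbol of \cite{LJ} is longer than $(M-1)^{\binom{K}{r+1}}$. Reference \cite{LJ} lists long coherence intervals among the main challenges of BIA, and proposes the DoF under restricted coherence time as a next step.

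Shorter supersymbols have been obtained at a cost in DoF. For $M=K$, the grouping scheme of \cite{YSL} has length $2^{\Theta(\sqrt K\log K)}$ and achieves about half of $d^*$. Reference \cite{CJK} gives the users unequal numbers of symbols to make better use of a limited extension. Converse results for BIA, such as \cite{LJ,YJK,YSL2}, do not depend on the coherence time. Length bounds are known in neighboring problems: for linear alignment with CSIT \cite{LO}, and for capacity achieving locally decodable codes \cite{SJ2}, which are tied to BIA through private information retrieval \cite{SJ1}. In distributed storage, a small loss in repair bandwidth is known to allow much shorter codes \cite{RTGE}. For BIA itself, we are aware of no scheme that approaches $d^*$ for $M=K$ with sub-exponential length, and of no converse that rules out polynomial length. This work provides both.

\subsection{A Motivating Example}
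Let $K=3$ and $M=4$. The scheme of \cite{GWJ} achieves $d^*=2$ in $54$ slots. Suppose only $7$ slots are available. Label them by the nonzero $\bv\in\{0,1\}^3$ and send
\[
\bx(\bv)=v_1\bw_1+v_2\bw_2+v_3\bw_3,
\]
where $\bw_k\in\mathbb{C}^4$ is intended for Receiver $k$ (Rx-$k$). Rx-$k$ selects one of its four modes according to the two bits other than $v_k$. For each value of $(v_2,v_3)$, Rx-$1$ subtracts slot $(0,v_2,v_3)$ from slot $(1,v_2,v_3)$. The missing slot $(0,0,0)$ would have been silent. Rx-$1$ thus sees $\bw_1$ through all four modes without interference, and by symmetry $12/7$ DoF are achieved.

The alignment here is imperfect, since Rx-$1$ hears $\bw_2$ in two modes. Perfect alignment gives each user private coordinates of the slot label, which is why its length is exponential. Sharing coordinates shortens the supersymbol and costs some alignment. In a large network this cost can be made very small.

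\subsection{Overview of Contribution}
\begin{itemize}
\item {\bf Achievability: Overlapping Switching Patterns.} Each user reads its mode from about $\log M$ bits of the slot label. The sets of bits form a weak design in the sense of Raz, Reingold and Vadhan \cite{RRV}, a relaxation of Nisan--Wigderson designs \cite{NW}. Precoding by monomials lets each receiver remove all interference by inclusion--exclusion. For $M=K$ and any fixed loss, $\log T$ drops from $K\log K$ to $\log^2K$ (Theorem \ref{thm:ach}).

\item {\bf Converse: Each User Must Refine the Patterns of the Others.} In a nearly optimal code, the interference sent under different modes of a receiver is nearly independent. We show that this survives when the switching patterns of many users are intersected. Decodability then forces a typical further user to split the intersection into polynomially many pieces. A block of $T$ slots can be split in this way only $O(\log T/\log K)$ times (Theorem \ref{thm:conv}). An entropy version of Petridis' argument for sumsets \cite{Petridis} extends the splitting further when $M\gg K$, and gives matching bounds (Theorem \ref{thm:tight}).
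\end{itemize}

Section \ref{sec:bc} formulates the problem, states the results and proves achievability. Section \ref{sec:mr} treats MapReduce, and Section \ref{sec:con} concludes. The converses are proved in Appendices \ref{app:tools}--\ref{app:tight}.

{\it Notation:} $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. Logarithms are to base $2$, except $\ln$. For binary vectors, $\bu\preceq\bv$ means $u_i\le v_i$ for all $i$, and $|\bv|$ is the Hamming weight. For integers, $\preceq$ compares binary expansions. The floor of a complex vector is applied to the real and imaginary part of each entry.

\section{Broadcast with Finite Coherence Time}\label{sec:bc}
\subsection{Problem Formulation}
We use the model of \cite{LJ} with unicast messages. A transmitter with $M\ge2$ antennas has independent messages $W_1,\dots,W_K$ for $K\ge 2$ receivers. Each receiver has one reconfigurable antenna with $M$ modes. In slot $t$, Rx-$k$ observes
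\begin{align}
y_k(t)=\bh_k^{[m_k(t)]}(t)\,\bx(t)+z_k(t),
\end{align}
where $\bx(t)\in\mathbb{C}^{M\times1}$ has average power at most $P$, and the noise is i.i.d.\ $\mathcal{CN}(0,1)$. The switching patterns $m_k(t)\in[M]$ are part of the code and are fixed in advance. Time is divided into coherence blocks of $T$ slots. The vectors $\bh_k^{[m]}\in\mathbb{C}^{1\times M}$ have i.i.d.\ $\mathcal{CN}(0,1)$ entries, are constant within a block, and are independent across users, modes and blocks. Receivers know their own channels, and there is no CSIT.

A code may span any number of blocks and use different patterns in each. Let $d(K,M,T)$ be the sum-DoF, that is, the pre-log of the sum-capacity as $P\to\infty$. By \cite[Theorem 1]{LJ}, $d(K,M,T)\le d^*$ for every $T$. Define
\begin{align}
T^*(\epsilon)=\min\{T: d(K,M,T)\ge(1-\epsilon)d^*\}.
\end{align}

\subsection{Results: DoF versus Coherence Time}
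\begin{theorem}\label{thm:ach}
There is an absolute constant $C$ such that for all $K,M\ge2$ and $0<\epsilon\le1/2$, we have $d(K,M,T)\ge(1-\epsilon)d^*$ whenever
\begin{align}
\log T\ge CL\left(1+\frac{L}{\log\left(1+\epsilon\max\{1,M/K\}\right)}\right),\qquad L=\log\frac M\epsilon. \label{eq:ach}
\end{align}
In particular, $\log T^*(\epsilon)=O(\epsilon^{-1}\log^2(M/\epsilon))$ for every $K$.
\end{theorem}

\begin{theorem}\label{thm:conv}
For every $\beta\ge1$ there is $c_0>0$ such that if $1/\beta\le M/K\le\beta$, $K\ge1/c_0$ and $0\le\epsilon\le c_0$, then
\begin{align}
\log T^*(\epsilon)\ge c_0\,\frac{\log K}{\epsilon+1/K}.
\end{align}
\end{theorem}

\begin{corollary}\label{cor:bal}
Let $1/\beta\le M/K\le\beta$. There are $c,C'>0$, depending only on $\beta$, such that for large $K$ and $K\le T\le K^{cK}$,
\begin{align}
\frac{c\log K}{\log T}\le 1-\frac{d(K,M,T)}{d^*}\le\frac{C'\log^2K}{\log T}.
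\end{align}
Moreover, $\log T^*(0)=\Theta(K\log K)$.
\end{corollary}
\begin{proof}
Let $c=c_0/2$ and $\epsilon=1-d(K,M,T)/d^*$. If $\epsilon>c_0$, the left inequality follows from $T\ge K$. Otherwise it follows from Theorem \ref{thm:conv} and $1/K\le c\log K/\log T$. For the right inequality, apply Theorem \ref{thm:ach} with $\epsilon$ a large constant multiple of $\log^2K/\log T$. This exceeds $1/K$, so $L=O(\log K)$, and if it exceeds $1/2$ the claim is trivial. The last statement combines Theorem \ref{thm:conv} with \cite{GWJ}.
\end{proof}

Thus the exponential length of \cite{GWJ} is necessary for achieving $d^*$ exactly, while $T=2^{\log^3K}$ already achieves $(1-o(1))d^*$. Every polynomial $T=K^A$ loses a fraction $\Omega(1/A)$. With polynomially more antennas than users, the bounds match.

\begin{theorem}\label{thm:tight}
Fix $\alpha>1$ and let $M=\lceil K^\alpha\rceil$. For large $K$ and all $\epsilon\in[K^{2/3}/M,\,1/2]$,
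\begin{align}
\log T^*(\epsilon)=\Theta\left(\frac{\log^2K}{\log(1+M\epsilon/K)}\right),
\end{align}
with constants that depend only on $\alpha$.
\end{theorem}
The upper bound is Theorem \ref{thm:ach}, since $L=\Theta(\log K)$ in this range. For example, with $M=K^2$, coming within one DoF of $d^*$ takes $T=2^{\Theta(\log^2K)}$, while coming within $K^{0.01}$ DoF takes polynomial $T$.

\begin{remark}
The results also hold for the $X$ network with $M$ single-antenna transmitters and $K$ receivers. The scheme below needs no cooperation among transmit antennas, and the converses allow full cooperation.
\end{remark}

\subsection{Theorem \ref{thm:ach}: Proof of Achievability}\label{sec:scheme}
Fix an integer $a\ge\log M$ and sets $\cA_1,\dots,\cA_K\subset[s]$, each of size $a$. Write $j\sim k$ if $j\ne k$ and $\cA_j\cap\cA_k\neq\emptyset$. Define
\begin{align}
\ell=\left\lfloor\frac{2^a}{M}\right\rfloor,\qquad p=\frac{\ell}{2^a},\qquad
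\gamma_k=p\sum_{j\sim k}2^{|\cA_j\cap\cA_k|},\qquad \gamma=\frac1K\sum_k\gamma_k.
\end{align}
\begin{lemma}\label{lem:scheme}
If $\gamma<1$, there is a BIA scheme over at most $2^s$ slots of one coherence block whose sum-DoF is at least
\begin{align}
\frac{MK}{K+(1/p-1)/(1-\gamma)}.\label{eq:lem1}
\end{align}
\end{lemma}

\subsubsection{The Precoding Scheme}
User $k$ reads a point $\bv\in\{0,1\}^s$ as a pair $(i,\bz)$. Here $i\in[0:2^a-1]$ is the integer whose binary digits are the bits of $\bv$ in $\cA_k$, and $\bz$ consists of the remaining bits. Let $\cB_k$ be the set of points with $i<\ell$. It is closed downward under $\preceq$ and has density $p$. Call $\bz$ \emph{clean} for $k$ if $(0,\bz)\notin\cB_j$ for all $j\ne k$. In that case no point $(i,\bz')$ with $\bz'\succeq\bz$ lies in any such $\cB_j$. Define
\begin{align}
\cU_k=\{(i,\bz): i<\ell,\ \bz\text{ clean for }k\},\qquad \cU_0=\{0,1\}^s\setminus\bigcup_k\cB_k.
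\end{align}
These $K+1$ sets are disjoint. Their union $\cV$ is closed upward, because a point above an element of $\cU_k$ lies in $\cU_k$ or $\cU_0$.

There is one slot for each $\bv\in\cV$. For each $\bu\in\cU_k$, let $\bw_\bu\in\mathbb{C}^M$ carry $M$ independent streams for Rx-$k$. Set $\bw_\bu=\mathbf 0$ for all other $\bu$. The transmitter sends
\begin{align}
\bx(\bv)=\sum_{\bu\preceq\bv}\bw_\bu.\label{eq:precode}
\end{align}
Since $\cV$ is closed upward, \eqref{eq:precode} vanishes outside $\cV$. A receiver may therefore behave as if all $2^s$ slots were present, taking the missing outputs to be zero. In slot $(i,\bz)$, Rx-$k$ uses mode $m(i)=\min\{\lfloor i/\ell\rfloor+1,M\}$.

\subsubsection{Decoding}
Fix $\bz$ clean for $k$, and ignore noise for now. The mode does not depend on $\bz$, so inclusion--exclusion gives, for every $i$,
\begin{align}
\sum_{\bz'\preceq\bz}(-1)^{|\bz|-|\bz'|}y_k(i,\bz')=\bh_k^{[m(i)]}\sum_{i'\preceq i,\ i'<\ell}\bw_{(i',\bz)}.\label{eq:mobius}
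\end{align}
Only $i'<\ell$ appears because, $\bz$ being clean, no other user has a symbol at a point $(i',\bz)$. So \eqref{eq:mobius} is free of interference.

For a mode $m\in[M]$, take the $\ell$ consecutive values $i\in[(m-1)\ell:m\ell-1]$. The resulting equations in the unknowns $\bh_k^{[m]}\bw_{(i',\bz)}$, $i'<\ell$, have coefficient matrix $[\mathbf 1(i'\preceq i)]$. By Lucas' theorem this is congruent modulo $2$ to $[\binom{i}{i'}]$. Taking successive differences of rows reduces the latter to a triangular matrix with unit diagonal. The coefficient matrix thus has odd determinant and is invertible over $\mathbb{C}$.

Hence Rx-$k$ obtains $\bh_k^{[m]}\bw_\bu$ for all $m\in[M]$ and $\bu\in\cU_k$, in Gaussian noise whose variance does not depend on $P$. Each $\bw_\bu$ passes through an almost surely invertible $M\times M$ channel and carries $M$ DoF. The sum-DoF is
\begin{align}
\frac{M\sum_{k\ge1}|\cU_k|}{|\cU_0|+\sum_{k\ge1}|\cU_k|}.\label{eq:count}
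\end{align}

\subsubsection{Counting the Clean Points}
We follow a step in the proof of Janson's inequality in \cite{BS}. Let $\bv$ be uniform on $\{0,1\}^s$, and let $E_k$ be the event that its bits in $\cA_k$ are all zero. Then $2^{-s}|\cU_k|=p\,c_k$, where $c_k=\Pr(\bigcap_{j\ne k}\cB_j^c\mid E_k)$.

Harris' inequality \cite{Harris} states that increasing events of independent bits are positively correlated. Given $E_k$, the events $\cB_j^c$ are increasing in the remaining bits. Also $\Pr(\cB_j\mid E_k)\le p\,2^{|\cA_j\cap\cA_k|}$. Let $G_k$ be the intersection of $\cB_j^c$ over the $j\ne k$ with $j\not\sim k$. It is independent of the bits in $\cA_k$. Therefore
\[
c_k\ge(1-\gamma_k)\Pr(G_k),\qquad 2^{-s}|\cU_0|\le(1-p)\Pr(G_k).
\]
It follows that $|\cU_k|\ge(1-\gamma_k)\frac{p}{1-p}|\cU_0|$, which is trivial if $\gamma_k>1$. Summing over $k$ and substituting in \eqref{eq:count} proves Lemma \ref{lem:scheme}.\hfill$\blacksquare$

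For disjoint sets $\cA_k$ and $M=2^a$, we recover the DoF and the length of \cite{GWJ}. The motivating example is the construction with $s=3$ and $\cA_k=[3]\setminus\{k\}$.

\subsubsection{Choice of Parameters}
If $K>\lceil4M/\epsilon\rceil$, serve only $\lceil4M/\epsilon\rceil$ users. This reduces $d^*$ by a fraction at most $\epsilon/4$. So assume $K-1\le4M/\epsilon$, and put
\[
\kappa=\max\{1,M/K\},\qquad a=\left\lceil\log\frac{48M}{\epsilon}\right\rceil,\qquad b=\left\lceil\frac{a}{\ln(1+\epsilon\kappa/32)}\right\rceil,\qquad s=ab.
\]
Split $[s]$ into $a$ groups of size $b$. Let each $\cA_k$ take one uniform element from each group, all independently. Then $|\cA_j\cap\cA_k|$ is binomial with parameters $a$ and $1/b$, and since $p\le 1/M$,
\[
\mathbb{E}[\gamma]\le\frac{K-1}{M}\left[\Big(1+\frac1b\Big)^a-\Big(1-\frac1b\Big)^a\right]\le\frac{2(K-1)}{M}\left(e^{a/b}-1\right)\le\frac{(K-1)\epsilon\kappa}{16M}.
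\]
Fix sets for which $\gamma$ meets this bound. Whether $K\le M$ or $K>M$, we get $\gamma\le1/4$ and $\gamma M/(M+K-1)\le\epsilon/16$.

Let $\xi=M2^{-a}\le\epsilon/48$. Then $p\ge(1-\xi)/M$, so $1/p-1\le(M-1)(1+3\xi)$. The ratio of $d^*$ to \eqref{eq:lem1} is thus at most
\[
1+6\xi+2\gamma\frac{M-1}{M+K-1}\le1+\frac\epsilon4.
\]
If $T\ge2^{ab+1}/\epsilon$, repetitions of the scheme fill all but a fraction $\epsilon/2$ of each block. The three losses add up to at most $\epsilon$. Since $a=O(L)$ and $\ln(1+x/32)\ge\frac1{32}\ln(1+x)$, condition \eqref{eq:ach} suffices.\hfill$\blacksquare$

\section{From Broadcast to MapReduce}\label{sec:mr}
\subsection{Formulation}
In the $(K,r,M)$ MapReduce network of \cite{LJ}, each of $K$ full-duplex nodes has one conventional transmit antenna and one receive antenna with $M$ modes. Fading is as above, with $1\times K$ channel vectors. For every set $\mathcal T$ of $r$ nodes and every $k\notin\mathcal T$, a message $W_{\mathcal T,k}$ is known to the nodes in $\mathcal T$ and desired by node $k$. All messages have the same rate. For $M\le r$ and unrestricted coherence time, \cite{LJ} shows that the sum-DoF is $KM/(M-1+K/(r+1))$.

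\subsection{DoF of MapReduce with Finite Coherence Time}
\begin{corollary}\label{cor:mr}
Let $2\le M\le r\le K-2$ and $0<\epsilon\le1/2$. There is an absolute constant $C''$ such that if $\log T\ge C''\epsilon^{-1}\log^2(M/\epsilon)$, the MapReduce network achieves the sum-DoF
\[
(1-\epsilon)\frac{KM}{M-1+\lceil K/(r+1)\rceil}.
\]
When $r+1$ divides $K$, this is $1-\epsilon$ times the optimum.
\end{corollary}
\begin{proof}
Split the nodes into $K'=\lceil K/(r+1)\rceil$ groups of size at most $r+1$. Each group plays one user of the $K'$ user scheme in Section \ref{sec:scheme}, and all its members follow that user's pattern.

Within a group we use the inter-message alignment of \cite{LJ}. Extend the group to a set $\cS$ of exactly $r+1$ nodes. For each symbol index $\bu$ of the group and each member $k$, place $M$ streams of $W_{\cS\setminus\{k\},k}$ on $M$ of the $r$ nodes that know this message. Let $\bw_\bu\in\mathbb{C}^K$ be the sum of these vectors over the members. Each node can form its own entry of \eqref{eq:precode}.

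The decoding did not use the length of $\bw_\bu$, so member $k$ obtains $\bh_k^{[m]}\bw_\bu$ for all $m\in[M]$. It knows the other members' messages and subtracts them. What remains is an almost surely invertible $M\times M$ channel. Time-sharing over the assignments of groups to users gives every node $(1-\epsilon)M/(M+K'-1)$ DoF. Time-sharing over permutations of the nodes equalizes the message rates.
\end{proof}

\section{Conclusion}\label{sec:con}
The exponential coherence time of BIA is needed to reach the optimal DoF exactly, but quasi-polynomial coherence time suffices to approach it. For $M=K^\alpha$ with $\alpha>1$, we determined $\log T^*(\epsilon)$ up to constant factors for $K^{2/3}/M\le\epsilon\le1/2$. For $M=\Theta(K)$, a factor $\log K$ remains between our bounds on $\log T$. In particular, it is open whether a fixed loss $\epsilon$ can be attained there with polynomial $T$. For MapReduce we proved achievability only. The constants are large, so the gains are asymptotic, and good constructions for moderate $K$ and finite SNR remain to be found.

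\appendices
\section{Tools for the Converse Proofs}\label{app:tools}
Fix $K,M,T$ and suppose $d(K,M,T)\ge(1-\epsilon)d^*$. Time-sharing over permutations of the users gives each user the DoF
\begin{align}
R=(1-\epsilon)\nu,\qquad \nu=\frac{M}{M+K-1},\qquad\text{so that}\quad M(1-R)=(K-1)R+M\epsilon.\label{eq:R}
\end{align}
For each $P$, take a code over some number $N$ of blocks, with rates $(R+o(1))\log P$ and error probability $o(1)$. Let $\Omega=[NT]$ be the set of slots.

Entropies of messages and signals are divided by $NT\log P$. They are conditioned on all channel vectors and on all auxiliary randomness introduced below. We write $\lesssim$ for inequality up to a term that vanishes as $P\to\infty$, uniformly in $N$.

\subsection{Deterministic Model}
As in \cite{BT,DJ}, we quantize the signals. For $\cS\subset\Omega$ and a row vector $\bg$, define
\[
X_\cS=(\lfloor\bx(t)\rfloor)_{t\in\cS},\qquad X=X_\Omega,\qquad \bg X_\cS=(\lfloor\bg\lfloor\bx(t)\rfloor\rfloor)_{t\in\cS}.
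\]
Every vector $\bg$ below has i.i.d.\ $\mathcal{CN}(0,1)$ entries. It is \emph{fresh} for a variable $V$ if it is independent of the messages, the input, and all randomness used to define $V$. Conditional entropies given $V$ do not change when one family of independent fresh vectors is replaced by another. A vector written simply as $\bg$ is always fresh.

A \emph{cell} of user $k$ is the set of slots of one block in which Rx-$k$ uses one mode. The cells form a partition $\pi_k$ of $\Omega$. Let $Y_k=(\bh_\cB X_\cB)_{\cB\in\pi_k}$, where $\bh_\cB$ is the channel of Rx-$k$ on $\cB$. Let $Y_{k,\cS}$ be its restriction to $\cS$. A \emph{copy} of $Y_k$ is formed in the same way with fresh vectors.

\begin{lemma}\label{lem:facts}
For every $\cS\subset\Omega$ and $k\in[K]$:
\begin{enumerate}
\item[(a)] $\sum_{t\in\cS}H(\bg X_{\{t\}})\lesssim|\cS|/|\Omega|$.
\item[(b)] The entropy of $X_\cS$ given $M$ independent copies of $Y_{k,\cS}$ is $O(|\cS|/(|\Omega|\log P))$. Hence $H(X_\cS\mid V)\lesssim MH(Y_{k,\cS}\mid V)$, with the same error, if the vectors of $Y_{k,\cS}$ are fresh for $V$.
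\item[(c)] $H(W_k\mid Y_k)\lesssim0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We count in bits.

(a) The maximum entropy bound for Gaussian integers gives at most $\log(1+\mathbb{E}\|\bx(t)\|^2)+O(1)$ in slot $t$. By Jensen's inequality the sum over $\cS$ is at most $|\cS|\log P+O(|\Omega|)$.

(b) In one slot the copies reveal $\lfloor\mathbf G\lfloor\bx(t)\rfloor\rfloor$ for an i.i.d.\ Gaussian $M\times M$ matrix $\mathbf G$. This leaves at most $(2\sqrt{2M}\|\mathbf G^{-1}\|+1)^{2M}$ values of $\lfloor\bx(t)\rfloor$, and the logarithm of this number has finite mean.

(c) In each slot, $|y_k-Y_k-z_k|\le\sqrt{2M}\|\bh\|+\sqrt2$. So $I(W_k;y_k\mid Y_k)\le h(y_k-Y_k)-h(z_k)=O(|\Omega|)$, and Fano's inequality gives the claim.
\end{proof}
By (a) and (c), and since $X$ determines every $Y_k$,
\begin{align}
H(W_k,Y_k)\lesssim1,\quad H(Y_k\mid W_k)\lesssim1-R,\quad H(X)\gtrsim KR,\quad H(X\mid W_k)\gtrsim(K-1)R.\label{eq:basic}
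\end{align}

\subsection{The Interference in Different Cells is Nearly Independent}
The \emph{total correlation} of $A_1,\dots,A_q$ is $\sum_uH(A_u)-H(A_1,\dots,A_q)$. It is a divergence from the product distribution, so it cannot increase when each $A_u$ is replaced by a function of itself. The same holds conditionally.

\begin{lemma}\label{lem:cells}
Let $\cC\subset\Omega$ be split into $q\le M$ sets $\cS_1,\dots,\cS_q$ such that no cell of $\pi_k$ meets two of them. Let the vectors of $Y_{k,\cC}$ be fresh for $V$, and put $D=MH(Y_{k,\cC}\mid V)-H(X_\cC\mid V)$. Then $D\gtrsim0$ and
\begin{align}
\sum_uH(X_{\cS_u}\mid V)\lesssim\frac{M}{M-1}\big(H(X_\cC\mid V)+2D\big).
\end{align}
Both errors are $O(|\cC|/(|\Omega|\log P))$.
\end{lemma}
\begin{proof}
Condition on $V$ throughout. Let $Y^1,\dots,Y^M$ be independent copies of $Y=Y_{k,\cC}$. By Lemma \ref{lem:facts}(b), their total correlation equals $D$ up to the stated error. Write $Y_{<u}$ for the restriction to $\cS_1\cup\dots\cup\cS_{u-1}$. The total correlation of $Y^1_{<u},\dots,Y^M_{<u}$ is then $\lesssim D$, so
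\[
MI(X_{\cS_u};Y_{<u})=\sum_{l}I(X_{\cS_u};Y^l_{<u})\lesssim I(X_{\cS_u};Y^1_{<u},\dots,Y^M_{<u})+D\le H(X_{\cS_u})+D.
\]
The vectors used on $\cS_u$ are fresh for $Y_{<u}$, so $H(X_{\cS_u}\mid Y_{<u})\lesssim MH(Y_{\cS_u}\mid Y_{<u})$. Together these give
\[
(1-1/M)H(X_{\cS_u})\lesssim MH(Y_{\cS_u}\mid Y_{<u})+D/M.
\]
Sum over $u$, and use $q\le M$ and $MH(Y)=H(X_\cC)+D$.
\end{proof}

Take $\cC=\Omega$ and $V=W_k$. By \eqref{eq:R} and \eqref{eq:basic}, $D\lesssim M\epsilon$ and $H(X\mid W_k)\lesssim M$. So whenever $\Omega$ is split into at most $M$ unions of cells of $\pi_k$,
\begin{align}
\sum_uH(X_{\cS_u}\mid W_k)-H(X\mid W_k)\lesssim4M\epsilon+2=\delta-2,\qquad \delta\triangleq4(M\epsilon+1).\label{eq:tc}
\end{align}

\subsection{Decodability Forces Refinement}
Order the users uniformly at random as $j_1,\dots,j_K$. Let $\sigma_0$ be the partition of $\Omega$ into blocks, and let $\sigma_u$ be the common refinement of $\sigma_0,\pi_{j_1},\dots,\pi_{j_u}$. Fix $1\le J<K$. Call the parts of $\sigma=\sigma_J$ \emph{atoms}, and let $n$ be their number.

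We probe the input with a random sample, in the spirit of the random conditioning in \cite{Montanari}. Draw i.i.d.\ uniform atoms $\cC_1,\cC_2,\dots$ and fresh vectors $\bg_1,\bg_2,\dots$, and set
\[
Q_\tau=(\bg_1X_{\cC_1},\dots,\bg_\tau X_{\cC_\tau}).
\]
The samples are i.i.d.\ given $X$, so $H(Q_\tau)$ is concave in $\tau$ and vanishes at $\tau=0$. The same is true given a message, and for the restriction $Q_{\tau,\cS}$ to a fixed set of slots. The next lemma says that $T$ must be large if the probe reveals little.

\begin{lemma}\label{lem:probe}
Let $\theta\ge8$ be an integer, and let $\bar H$ be the average of $H(Q_{\theta n})$ over the order of the users. Then
\begin{align}
\log T\gtrsim J\left[1-\epsilon-\frac R8-\frac{4\bar H}{\min\{M,K\}}-\frac{\bar H+\delta}{\theta}\right]\log\frac\theta8.\label{eq:probe}
\end{align}
\end{lemma}
\begin{proof}
Fix $\sigma$ and write $H_\sigma=H(Q_{\theta n})$. For $\tau\in[\theta n:2\theta n-1]$, concavity gives $H(Q_\tau)\le2H_\sigma$ and $\frac n\tau H(Q_\tau)\le H_\sigma/\theta$.

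Fix a user $k$. Let $\cS_m$ be the set of all slots where it uses mode $m$. An atom lies in one block, so $Y_k$ uses a single vector on $\cC\cap\cS_m$. By Lemma \ref{lem:facts}(b) and (c),
\begin{align}
H(W_k\mid Q_\tau)+\frac1MH(X\mid Q_\tau,W_k)&\lesssim H(Y_k\mid Q_\tau)\notag\\
&\le\sum_{\cC,m}I(W_k;\bg X_{\cC\cap\cS_m}\mid Q_\tau)+\sum_{\cC,m}H(\bg X_{\cC\cap\cS_m}\mid Q_\tau,W_k).\label{eq:main}
\end{align}

\emph{The second sum.} Let $\phi_m(\tau)=H(Q_{\tau,\cS_m}\mid W_k)$. Dropping the conditioning outside $\cS_m$ and using concavity,
\[
\sum_\cC H(\bg X_{\cC\cap\cS_m}\mid Q_\tau,W_k)\le n\big(\phi_m(\tau+1)-\phi_m(\tau)\big)\le\frac n\tau\phi_m(\tau).
\]
Each $Q_{\tau,\cS_m}$ is a function of $X_{\cS_m}$, so \eqref{eq:tc} gives $\sum_m\phi_m(\tau)\lesssim H(Q_\tau)+\delta$. The second sum is therefore $\lesssim(H_\sigma+\delta)/\theta$.

\emph{The first sum.} Call $(\cC,m)$ \emph{light} if $|\cC\cap\cS_m|<8|\cC|/\theta$. Let $p_k$ be the fraction of slots that lie in light pairs. By Lemma \ref{lem:facts}(a), the light pairs contribute $\lesssim p_k$. Each atom has at most $\theta/8$ other pairs, and these contribute at most
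\[
\frac\theta8\sum_\cC I(W_k;\bg X_\cC\mid Q_\tau)=\frac{\theta n}{8}\big(H(W_k\mid Q_\tau)-H(W_k\mid Q_{\tau+1})\big).
\]
This telescopes, so its average over the $\theta n$ values of $\tau$ is $\lesssim R/8$.

\emph{The left side.} The messages are independent, so the average of the left side of \eqref{eq:main} over $k$ is
\[
\gtrsim R-\frac{H(Q_\tau)}{K}+\frac{(K-1)R-H(Q_\tau)}{M}\ge1-\epsilon-\frac{4H_\sigma}{\min\{M,K\}}.
\]
Averaging \eqref{eq:main} over $\tau$, $k$ and the order now shows that the mean of $p_k$ is $\gtrsim$ the bracket in \eqref{eq:probe}.

\emph{Counting refinements.} For a uniformly random slot, let $e(\pi_k\mid\sigma_u)$ be the entropy in bits of its cell in $\pi_k$ given its part in $\sigma_u$. Then $e(\pi_k\mid\sigma)\ge p_k\log(\theta/8)$. Let $e_u$ be the mean of $e(\pi_k\mid\sigma_u)$ over $k$ and the order. It is non-increasing in $u$. Also $e_u\le\mathbb{E}[e(\pi_{j_{u+1}}\mid\sigma_u)]$, because the users $j_1,\dots,j_u$ contribute zero to $e_u$. By the chain rule, $\sum_{u<J}e(\pi_{j_{u+1}}\mid\sigma_u)$ is the entropy of the atom given the block, which is at most $\log T$. Hence $\log T\ge Je_J$.
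\end{proof}

It remains to bound $\bar H$, which we do in two ways.

\section{Proof of Theorem \ref{thm:conv}}\label{app:conv}
A \emph{polymatroid} is a monotone submodular set function $f$ with $f(\emptyset)=0$. Write $f(U\mid U')=f(U\cup U')-f(U')$. The following lemma is a polymatroid analogue of the fact that almost invariant subspaces are close to invariant ones \cite{KP}.

\begin{lemma}\label{lem:lex}
Let $f$ be a polymatroid on a finite set $\cO$, and let $\pi$ be an ordered partition of $\cO$. Suppose that
\[
\chi(S)\triangleq f(S)+f(S^c)-f(\cO)\le\delta
\]
for every union $S$ of parts. Define $f^\pi(U)=\sum_{B\in\pi}f(U\cap B\mid B_<)$, where $B_<$ is the union of the parts before $B$. Then $f^\pi$ is a polymatroid, $f^\pi(\cO)=f(\cO)$, and $f^\pi\le f\le f^\pi+4\delta$.
\end{lemma}
\begin{proof}
Only the last inequality is not immediate from the chain rule. Let $S$ maximize $\chi$ among unions of parts. For a part $B\subset S$, the inequality $\chi(S\setminus B)\le\chi(S)$ reads $f(B\mid S^c)\le f(B\mid S\setminus B)$. Summing over the parts in $S$,
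\begin{align}
\sum_{B\subset S}f(B\mid S^c)\le f(S)\le f(S\mid S^c)+\delta=\sum_{B\subset S}f(B\mid S^c\cup B_<)+\delta.\label{eq:maxcut}
\end{align}
By submodularity, conditioning on $B_<$ reduces $f(U\cap B\mid S^c)$ by no more than it reduces $f(B\mid S^c)$. So \eqref{eq:maxcut} gives
\[
\sum_{B\subset S}f(U\cap B\mid B_<)\ge\sum_{B\subset S}f(U\cap B\mid S^c)-\delta\ge f(U\cap S\mid S^c)-\delta\ge f(U\cap S)-2\delta.
\]
The set $S^c$ also maximizes $\chi$, so the same bound holds for it. Add the two bounds.
\end{proof}

Fix the order of the users and the sampled atoms. Let $\cO$ consist of the variables $X_{\{t\}}$ and the scalar entries of $Q_{\theta n}$, and let $f(U)=H(U\mid W_{j_1})$. Each element of $\cO$ belongs to one slot, so every $\pi_k$ partitions $\cO$. Adding or removing a message in the conditioning changes a mutual information by $\lesssim1$. Thus \eqref{eq:tc}, applied with two sets, gives
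\[
I(X_\cS;X_{\cS^c}\mid W_{j_1})\lesssim\delta\qquad\text{for every $k$ and every union $\cS$ of cells of $\pi_k$.}
\]
So each $\pi_k$ satisfies the hypothesis of Lemma \ref{lem:lex}, up to $o(1)$. Passing from $f$ to $f^\pi$ preserves $f(\cO)$ and increases no value, so it does not increase $\chi$. We may therefore apply the lemma successively with $\pi_{j_1},\dots,\pi_{j_J}$.

The resulting polymatroid is $U\mapsto\sum_\cC H(U_\cC\mid X_{\cC_<},W_{j_1})$. Here $U_\cC$ is the part of $U$ in the atom $\cC$, and the atoms are ordered lexicographically. Apply this to $Q_{\theta n}$, use subadditivity, and average over the sample. Each atom is drawn $\theta$ times on average, so
\[
H(Q_{\theta n}\mid W_{j_1})\lesssim\theta\sum_\cC H(\bg X_\cC\mid X_{\cC_<},W_{j_1})+4J\delta.
\]
Each atom lies in a cell of $\pi_{j_1}$, so $\bg X_\cC$ may be replaced by $Y_{j_1,\cC}$. By the chain rule the sum is then at most $H(Y_{j_1}\mid W_{j_1})\lesssim1-R$. Hence
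\begin{align}
\bar H\lesssim\theta(1-R)+4J\delta+1.\label{eq:Hadd}
\end{align}

Let $\mu=\min\{M,K\}$ and choose
\[
\theta=\left\lfloor\frac{\nu\mu}{32}\right\rfloor,\qquad J=\left\lfloor\frac{\nu\theta}{48\delta}\right\rfloor.
\]
Suppose $J\ge1$. Then $\theta\ge192$, $J<K$ and $\epsilon\le\nu/192$. By \eqref{eq:Hadd}, the bracket in \eqref{eq:probe} is
\[
\gtrsim\left(\frac{7R}{8}-\epsilon\right)-\frac{4\theta}{\mu}-\left[(4J\delta+1)\Big(\frac4\mu+\frac1\theta\Big)+\frac\delta\theta\right]\ge\frac{3\nu}{4}-\frac\nu8-\frac{6J\delta}{\theta}\ge\frac\nu2,
\]
where we used $4/\mu\le1/(8\theta)$ and $\delta\ge4$. Letting $P\to\infty$,
\begin{align}
\log T\ge\frac\nu2\left\lfloor\frac{\nu\theta}{192(M\epsilon+1)}\right\rfloor\log\frac\theta8.
\end{align}
If $1/\beta\le M/K\le\beta$, then $\nu=\Theta(1)$ and $\theta=\Theta(K)$. For small enough $c_0$ we have $J\ge1$ and $J=\Theta(1/(\epsilon+1/K))$, which proves the theorem.\hfill$\blacksquare$

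\section{Converse of Theorem \ref{thm:tight}}\label{app:tight}
The error in \eqref{eq:Hadd} grows additively with $J$. Here we obtain a multiplicative bound, which allows a larger $J$ when $M\gg K$. Put
\[
\eta=\frac{M\epsilon}{K},\qquad\lambda=200\eta,\qquad J=\left\lfloor\frac{\log(M/(10^5K))}{9\log(1+\lambda)}\right\rfloor,\qquad\theta=\lceil100(K+M\epsilon)\rceil.
\]

Suppose first that $J=0$. Then $\log(1+\eta)=\Omega(\log K)$, and it suffices to show $\log T=\Omega(\log K)$. In each block, apply $T$ fresh vectors to all $T$ slots. This observation has entropy $\lesssim T$. It contains a copy of every $Y_k$, so it determines all the messages. Hence $T\ge KR\ge K/4$.

Now let $J\ge1$. Since $\eta\ge K^{-1/3}$, we have $J=O(K^{1/3}\log K)$. For large $K$, therefore,
\begin{align}
2J\le\min\{M\epsilon,K/100\},\qquad\lambda\ge\frac1{M-1},\qquad(1+\lambda)^{9J}\le\frac{M}{10^5K}.\label{eq:par}
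\end{align}

\subsection{Separating the Blocks}
Let $\cP=\{j_1,\dots,j_{2J}\}$. For a block $b$, let $V_b$ consist of the messages $W_j$, $j\in\cP$, and the parts of $Y_j$, $j\in\cP$, in the blocks before $b$. For a collection $U$ of observations, with part $U_b$ in block $b$, define
\[
F(U)=\sum_bH(U_b\mid V_b),\qquad F(U\mid X_\cZ)=\sum_bH(U_b\mid (X_\cZ)_b,V_b).
\]
The channel vectors of block $b$ are fresh for $V_b$. By \eqref{eq:basic} and the chain rule,
\begin{align}
H(U)\lesssim2J+F(U),\qquad F(Y_j)\lesssim1-R\quad(j\in\cP).\label{eq:F}
\end{align}
In particular $F(X)\gtrsim KR-2J$. With \eqref{eq:R}, \eqref{eq:par} and Lemma \ref{lem:facts}(b), this gives, for $j\in\cP$,
\begin{align}
MF(Y_j)-F(X)\lesssim2M\epsilon,\qquad F(X)\lesssim K+M\epsilon.\label{eq:F2}
\end{align}

\subsection{A Minimal Conditioning Set}
Following the idea of \cite{Petridis}, choose $\cZ\subset\Omega$ to minimize
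\[
\Psi(\cZ)=\frac1{2J}\sum_{j\in\cP}\big[MF(Y_j\mid X_\cZ)-F(X\mid X_\cZ)\big]+\lambda F(X_\cZ).
\]
This choice depends on the order of the users only through $\cP$. Each bracket is $\gtrsim0$, and $\Psi(\emptyset)\lesssim2M\epsilon$ by \eqref{eq:F2}. Hence $F(X_\cZ)\lesssim2M\epsilon/\lambda=K/100$.

Write $\tilde F(U)=F(U\mid X_\cZ)$. For a set $\cC$ inside one block, let
\[
D_j(\cC)=M\tilde F(Y_{j,\cC})-\tilde F(X_\cC)\gtrsim0.
\]
The variable $Y_{j,\cC}$ is a function of $X_\cC$ and also of $Y_j$. So $F(Y_j\mid X_\cZ)-F(Y_j\mid X_{\cZ\cup\cC})\ge\tilde F(Y_{j,\cC})$. The inequality $\Psi(\cZ\cup\cC)\ge\Psi(\cZ)$ now yields
\begin{align}
\frac1{2J}\sum_{j\in\cP}D_j(\cC)\le\lambda\tilde F(X_\cC)\qquad\text{for every such }\cC.\label{eq:hered}
\end{align}

\subsection{Growth under Refinement}
Let $\Phi_u=\sum_{\cC\in\sigma_u}\tilde F(X_\cC)$. By \eqref{eq:F2}, $\Phi_0\lesssim K+M\epsilon$. Given $\cP$ and $j_1,\dots,j_u$ with $u<J$, the user $j_{u+1}$ is uniform over at least half of $\cP$. So \eqref{eq:hered} gives $\mathbb{E}[D_{j_{u+1}}(\cC)]\lesssim2\lambda\tilde F(X_\cC)$ for each $\cC\in\sigma_u$.

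Apply Lemma \ref{lem:cells} to each such $\cC$, split by the modes of user $j_{u+1}$, with $V=((X_\cZ)_b,V_b)$ for the block $b$ that contains $\cC$. The errors are proportional to $|\cC|$, so they sum to $o(1)$. We obtain
\[
\mathbb{E}[\Phi_{u+1}]\lesssim\frac{M}{M-1}(1+4\lambda)\,\mathbb{E}[\Phi_u]\le(1+\lambda)^5\,\mathbb{E}[\Phi_u].
\]
An atom $\cC$ of $\sigma_J$ lies in a cell of $\pi_{j_1}$. Also \eqref{eq:hered} gives $D_{j_1}(\cC)\lesssim2J\lambda\tilde F(X_\cC)$. Therefore
\[
M\tilde F(\bg X_\cC)=M\tilde F(Y_{j_1,\cC})\lesssim(1+\lambda)^{2J}\tilde F(X_\cC),
\]
again with errors that sum to $o(1)$. By \eqref{eq:F} and subadditivity,
\begin{align*}
\bar H&\lesssim2J+\mathbb{E}[F(X_\cZ)]+\theta\,\mathbb{E}\Big[\sum_\cC\tilde F(\bg X_\cC)\Big]\\
&\lesssim\frac{K}{100}+\frac K{100}+\theta\,\frac{K+M\epsilon}{M}(1+\lambda)^{7J}\le0.03K.
\end{align*}
The last step uses $\theta(K+M\epsilon)\le101K^2(1+\lambda)^2$ and \eqref{eq:par}.

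Finally, $\delta/\theta\le0.04$, and \eqref{eq:par} implies $\epsilon\le10^{-5}$. The bracket in \eqref{eq:probe} thus exceeds $1/2$, and Lemma \ref{lem:probe} gives
\[
\log T\ge\frac J2\log K=\Omega\left(\frac{\log^2K}{\log(1+\eta)}\right),
\]
because $\log(M/K)\ge(\alpha-1)\log K$ and $\log(1+\lambda)\le200\log(1+\eta)$.\hfill$\blacksquare$

\end{document}
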